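\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sol}{\mathscr{S}}
\allowdisplaybreaks

\begin{document}
\title[Transonic shocks with gravity in nozzles of arbitrary length]
{Transonic Shocks for 2-D Steady Euler Flows with Large Gravity in a Nozzle
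of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transonic shocks for two-dimensional steady Euler flows of a polytropic
gas under a vertical gravity $g$, in an almost flat nozzle of length $L$ with a
prescribed exit pressure. The data are perturbations of size $\sigma$ of a
stratified normal shock. Fang, Gao, Xiang and Zhao treated this problem under an
upper bound on $gL$. We remove that bound. For general $g$ and $L$ the linearized
problem may degenerate at finitely many resonant shock positions, where the
subsonic region carries a standing internal gravity wave. Away from them the shock
is located by the zeros of an explicit function $J$. We prove that a resonance can
also hold the shock in place: each simple resonant position at which $J>0$ gives
exactly two further solutions, of amplitude $\sqrt\sigma$. For every $L$, and every
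$g$ outside a discrete set, we obtain a solvability criterion which is sharp up to
its borderline cases and, for generic exit pressures, the exact number of solutions
near the normal shocks.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the existence, the position and the number of transonic
shocks in an almost flat horizontal nozzle under a vertical gravity of arbitrary
strength. The flow is governed by
\begin{equation}\label{Euler}
\begin{cases}
\partial_x(\rho u)+\partial_y(\rho v)=0,\\
\partial_x(\rho u^2+p)+\partial_y(\rho uv)=0,\\
\partial_x(\rho uv)+\partial_y(\rho v^2+p)=-\rho g,\\
\partial_x\big(\rho u(\frac12q^2+i)\big)+\partial_y\big(\rho v(\frac12q^2+i)\big)=-\rho gv.
\end{cases}
\end{equation}
Here $(u,v)=q(\cos\theta,\sin\theta)$ is the velocity, $\rho$ the density, $p$ the
pressure, $i$ the enthalpy, and $g>0$ a constant. The gas is polytropic with
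exponent $\gamma>1$. We measure the entropy $S$ in units of the specific heat at
constant pressure, so that
\[
p=Ae^{\gamma S}\rho^\gamma,\qquad c^2=\frac{\gamma p}{\rho},\qquad
i=\frac{c^2}{\gamma-1},
\]
with a constant $A>0$. The Mach number is $M=q/c$.

Following Courant and Friedrichs \cite{CR}, we prescribe a supersonic state at the
entrance and the pressure at the exit. A normal shock in a flat nozzle can be
translated freely, so the shock position has to be extracted from the perturbation
of the data. For $g=0$, Fang and Xin \cite{FX} did this through the solvability
condition of a linearized problem. Fang and Gao \cite{FG} extended the method to
isothermal gases with small $g$. The work closest to ours is that of Fang, Gao,
Xiang and Zhao \cite{FGXZ}. They constructed stratified normal shocks
$\overline U_\pm(y)$ for polytropic gases and any $g$. Their main theorem
\cite[Theorem 2.2]{FGXZ} gives a transonic shock for perturbed data, under a
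restriction on the length $L$ of the nozzle which implies
\begin{equation}\label{short}
gL\le\frac{1}{2\sqrt2}\min_{[0,1]}\bar q_+^{\,2},
\end{equation}
and under further conditions which produce a simple root of the solvability
condition near the entrance. Thus strong gravity is admitted only in a short nozzle.

Condition \eqref{short} makes the linearized subsonic operator coercive. Without
it this operator can have a kernel, because a stratified stream can carry
stationary internal gravity waves (see Long \cite{Long} for incompressible flows).
A kernel occurs when the distance from the shock to the exit is a multiple of half
a wavelength. We call such shock positions \emph{resonant}. They form a finite set,
which can be arbitrarily large for the backgrounds of \cite{FGXZ}.

We consider arbitrary $g$ and $L$. Let $\sigma$ be the size of the perturbation and
$J(K)$ the solvability function for a shock at $x=K$, defined in \eqref{J}. Our
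results are as follows.
\begin{enumerate}
\item There is a transonic shock near every simple zero of $J$, wherever it lies in
the nozzle, provided that it is not a multiple resonance.
\item Near a simple resonance $K_0$ there are exactly two solutions if $J(K_0)>0$,
and none if $J(K_0)<0$. These solutions violate the linear solvability condition,
and their amplitude is of order $\sqrt\sigma$.
\item In a range of shock positions without resonances, a solution exists if $J$
takes both signs, and does not exist if $J$ has no zero. If the range contains
resonances, all simple, a solution exists if $\max J>0$, and does not exist if
$\max J<0$. For generic exit pressures, (1) and (2) give all the solutions.
\end{enumerate}
The statements on nonexistence and on the number of solutions refer to a
neighbourhood of the normal shocks which is independent of $\sigma$. We do not
treat shocks at a multiple resonance. For given $L$, these resonances occur only
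for a discrete set of values of $g$.

The main difficulty is that the linearized problem at a resonance has two
degeneracies, the translation of the shock and the standing wave. We reduce the
free boundary problem to two equations for the shock position $K$ and the wave
amplitude $a$, with leading parts
\[
\sigma J(K)=E(K)a^2,\qquad (K-K_0)\,a=O(a^2+\sigma).
\]
The key observation is that $E>0$ for every background. The wave tilts the front
and so lowers the entropy produced by the shock. It also carries kinetic energy in
its vertical motion at the exit. These two effects on the exit pressure have
opposite signs, and Lemma \ref{lem:coef} shows that the first is larger on every
streamline.

Several tools are taken from earlier work. The use of a solvability condition to
locate the shock is due to \cite{FX}, and the backgrounds are those of \cite{FGXZ}.
The streamline height was used as the unknown of a second order equation by Chen,
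Chen and Feldman \cite{CCF}. Fixing a point of the front and freeing an additive
constant in the exit pressure, which is an intermediate step here, is the
formulation of Chen \cite{Chen} and Chen and Yuan \cite{CY}. The reduction is of
Lyapunov--Schmidt type, as in bifurcation from a simple eigenvalue \cite{CRab}.

Among the many other results on transonic shocks in nozzles we mention \cite{CF}
for potential flows, \cite{LXY} for divergent nozzles, and \cite{WY1} for a force
along the axis. In the last two, the background already fixes the shock position.
The method of \cite{FX} has been developed for large swirl in \cite{FGXZswirl},
and recently for the Coriolis force by Zhang \cite{Zhang} and for small external
forces in three dimensions by Weng and Yang \cite{WY2}. In these works the shock
lies near a root of the solvability condition. For $g=0$, uniqueness in a slightly
expanding nozzle is proved in \cite{FGX}. We know of no earlier result in which the
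position of a transonic shock is selected by a resonance.

Section 2 formulates the problem, describes the resonant positions and states the
main theorems. Section 3 turns the problem behind the shock into an equation on a
fixed square. Section 4 solves the linearized problem, with and without resonance.
Section 5 contains the nonlinear iteration and the proofs of the main theorems.

\section{Free boundary problem and main theorems}
\subsection{Transonic shock solutions}
Let $\cD=\{0<x<L,\ 0<y<\varphi_w(x)\}$ with $\varphi_w(0)=1$. A front
$x=\varphi_s(y)$ joining the two walls divides $\cD$ into
$\cD_-=\cD\cap\{x<\varphi_s(y)\}$ and $\cD_+=\cD\cap\{x>\varphi_s(y)\}$. We write
$U=(p,\theta,q,S)^\top$ and $[f]=f_+-f_-$. The Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
\begin{gathered}
{[\rho u]}=\varphi_s'[\rho v],\qquad [\rho u^2+p]=\varphi_s'[\rho uv],\\
{[\rho uv]}=\varphi_s'[\rho v^2+p],\qquad [\tfrac12q^2+i]=0.
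\end{gathered}
\end{equation}

\begin{defn}\label{def:sol}
Given $U_-^0(y)$ and $p_+^L(y)$, a \emph{transonic shock solution} is a triple
$(U_-,U_+;\varphi_s)$ with the following properties.
\begin{enumerate}
\item $U_-$ is a supersonic solution of \eqref{Euler} in $\cD_-$, $U_+$ is a subsonic
solution in $\cD_+$, and $U_\pm\in C^1(\cD_\pm)\cap C(\overline{\cD_\pm})$.
\item $U_-=U_-^0$ on $x=0$, and $p_+=p_+^L(y)$ on $x=L$.
\item $\theta_\pm=0$ on $y=0$, and $\tan\theta_\pm=\varphi_w'(x)$ on $y=\varphi_w(x)$.
\item $\varphi_s$ is $C^1$, and \eqref{RH} and $[p]>0$ hold on the front.
\end{enumerate}
\end{defn}

\subsection{Normal shocks and resonant positions}
We recall the normal shocks of \cite[Theorem 2.1]{FGXZ}. Take a positive $C^3$
function $\bar q_-$ on a neighbourhood of $[0,1]$, and numbers $\overline M_-(1)>1$
and $\bar p_-(1)>0$. Put $\varpi_1=(\gamma-1+2\overline M_-(1)^{-2})/(\gamma+1)$ and
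\begin{equation}\label{bg}
\begin{gathered}
\varpi(y)=\Big(1-(1-\varpi_1^2)\,e^{-(\gamma-1)g\int_y^1\bar q_-^{-2}}\Big)^{1/2},\qquad
\overline M_-^{\,2}=\frac{2}{(\gamma+1)\varpi-(\gamma-1)},\\
\bar p_-(y)=\bar p_-(1)\,e^{\gamma g\int_y^1\overline M_-^2\bar q_-^{-2}},\qquad
\bar\rho_-=\gamma\bar p_-\overline M_-^{\,2}/\bar q_-^{\,2},\qquad \bar\theta_\pm=0,\\
\bar q_+=\varpi\bar q_-,\qquad \bar\rho_+=\bar\rho_-/\varpi,\qquad
\bar p_+=\bar p_-+(1-\varpi)\bar\rho_-\bar q_-^{\,2}.
\end{gathered}
\end{equation}
These formulas define $C^3$ states $\overline U_\pm(y)$ near $[0,1]$, with
$\overline M_->1>\overline M_+$, $[\bar p]>0$ and
\begin{equation}\label{bgprop}
\bar p_\pm'=-g\bar\rho_\pm,\qquad
[\bar\rho\bar q]=[\bar\rho\bar q^2+\bar p]=[\tfrac12\bar q^2+\bar i\,]=0 .
\end{equation}
In particular $\bar p_\pm\in C^4$. In the flat nozzle the two states can be joined
across any line $x=K$. We set
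\begin{equation}\label{coef}
\begin{gathered}
m_\pm=\bar\rho_\pm\bar q_\pm^{\,2},\qquad
b_\pm=\frac{m_\pm}{1-\overline M_\pm^{\,2}},\qquad
h_\pm=\frac{g}{\bar q_\pm^{\,2}},\qquad
d_\pm=1+\frac{\bar i_\pm}{\bar q_\pm^{\,2}},\\
\cA_\pm\phi=\Big(\frac{\mathrm d}{\mathrm dy}+h_\pm\Big)\big(b_\pm(\phi'-h_\pm\phi)\big)
+m_\pm h_\pm^2\phi .
\end{gathered}
\end{equation}
The operator $\cA_\pm\phi$ equals $(b_\pm\phi')'$ plus a term of order zero, and
$b_-<0<b_+$. Hence
\[
\cA_+\phi=\lambda m_+\phi,\qquad \phi(0)=\phi(1)=0,
\]
is a regular Sturm--Liouville problem. It has simple eigenvalues
$\lambda_1>\lambda_2>\dots\to-\infty$, with eigenfunctions $\phi_l$. When
$\lambda_l>0$ we put $k_l=\sqrt{\lambda_l}$. These are the wave numbers of the
stationary internal waves behind the shock.

\begin{defn}
The set of \emph{resonant positions} is
\[
\cR=\{L-n\pi/k_l:\ \lambda_l>0,\ n=1,2,\dots\}\cap(0,L).
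\]
A point of $\cR$ is a \emph{simple resonance} if it arises from only one pair
$(l,n)$, and a \emph{multiple resonance} otherwise.
\end{defn}

\begin{lem}\label{lem:res}
The set $\cR$ is finite. Fix $\gamma$, $L$, $\overline M_-(1)$ and $\bar p_-(1)$.
\begin{enumerate}
\item If $gL\le\pi\min\bar q_+^{\,2}$, or if $\bar S_+'\le0$ on $[0,1]$, then
$\cR=\emptyset$.
\item For fixed $\bar q_-$, every bounded interval contains only finitely many
$g>0$ for which there is a multiple resonance.
\item For any $g>0$ and any integer $N$ there is a smooth $\bar q_-$ with
$\#\cR\ge N$.
\end{enumerate}
\end{lem}

\begin{proof}
Finiteness follows from $\lambda_l\to-\infty$. We have
$\lambda_1=\sup\big(-Q[\phi]/\int_0^1 m_+\phi^2\big)$ over $H_0^1(0,1)\setminus\{0\}$, where
\begin{align*}
Q[\phi]&=\int_0^1\Big(b_+(\phi'-h_+\phi)^2-m_+h_+^2\phi^2\Big)\dif y\\
&=\int_0^1\Big(b_+\big(\phi'-g\bar c_+^{-2}\phi\big)^2-g\bar\rho_+\bar S_+'\phi^2\Big)\dif y .
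\end{align*}
For the second form, write $h_+=g\bar c_+^{-2}+g\bar\rho_+/b_+$, expand the square,
integrate $-g\bar\rho_+(\phi^2)'$ by parts, and use
$\bar\rho_+'/\bar\rho_+=-g\bar c_+^{-2}-\bar S_+'$. The first form gives
$\lambda_1\le\max h_+^2$. The second gives $\lambda_1\le0$ if $\bar S_+'\le0$. This
proves (1).

By \eqref{bg}, the coefficients are real analytic functions of $g$ near
$[0,\infty)$, with values in $C^1([0,1])$. Each $\lambda_l(g)$ is simple, and is
therefore analytic there \cite[Chapter VII]{Kato}. A multiple resonance requires
\begin{equation}\label{mult}
(n')^2\lambda_l(g)=n^2\lambda_{l'}(g)\qquad\text{with } l<l',\ n>n'.
\end{equation}
At $g=0$ we have $0>\lambda_l>\lambda_{l'}$, so \eqref{mult} fails. Thus each equation
\eqref{mult} has finitely many roots in a bounded interval. On such an interval the
min--max principle gives $\lambda_l\le C-l^2/C$, so only finitely many pairs $(l,n)$
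contribute to $\cR$. This proves (2).

For (3), consider profiles with $\int_0^1\bar q_-^{-2}=1$. By \eqref{bg}, the
functions $\varpi$, $m_+$, $b_+$ and $\exp\int_0^yh_+$ then lie between positive
constants independent of the profile. The test function
$\phi=\sin(\pi y)\exp\int_0^yh_+$ gives
\[
\lambda_1\ge C^{-1}\int_0^1\bar q_-^{-4}\sin^2(\pi y)\dif y-C .
\]
The right side tends to infinity when $\bar q_-^{-2}$ concentrates at $y=\frac12$.
So we can arrange $k_1L>N\pi$.
\end{proof}

\subsection{Main theorems}
Fix $\alpha\in(0,1)$. For small $\sigma>0$ the data are
\begin{equation}\label{data}
\begin{gathered}
U_-^0=\overline U_-+\sigma(p_{en},\theta_{en},q_{en},S_{en})^\top+O(\sigma^2)
\quad\text{in }C^{2,\alpha}([0,1]),\\
\varphi_w(x)=1+\int_0^x\tan(\sigma\Theta(t))\dif t,\qquad
p_+^L(y)=\bar p_+(y)+\sigma p_{ex}(y).
\end{gathered}
\end{equation}
The functions $p_{en},\theta_{en},q_{en},S_{en},\Theta,p_{ex}$ are of class
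$C^{2,\alpha}$, and $p_{ex}$ is defined near $[0,1]$. We assume throughout the
compatibility conditions of order two at the entrance corners. That is, at $(0,0)$
and $(0,1)$ the values of $\theta$ and of its first two derivatives along the
streamline, computed from \eqref{Euler} and $U_-^0$, agree with the slip conditions.
The data in \cite{FGXZ} are of this kind, with $\theta_{en}=q_{en}=S_{en}=0$.

Put
\[
\rho_{en}=\bar\rho_-\Big(\frac{p_{en}}{\gamma\bar p_-}-S_{en}\Big),\quad
j_{en}=\frac{\rho_{en}}{\bar\rho_-}+\frac{q_{en}}{\bar q_-},\quad
B_{en}=\bar q_-q_{en}+\frac{p_{en}}{\bar\rho_-}+\bar i_-S_{en}.
\]
Let $W$ solve the linear wave equation
\begin{equation}\label{W}
\begin{cases}
m_-W_{xx}+\cA_-W=-p_{en}'-g\rho_{en}\quad\text{in }(0,L)\times(0,1),\\
W(0,y)=0,\quad W_x(0,y)=\theta_{en}(y),\quad W(x,0)=0,\quad W(x,1)=\int_0^x\Theta .
\end{cases}
\end{equation}
It is the first order displacement of the supersonic streamlines. The first order
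change of the entropy behind a shock at $x=K$ is
\begin{equation}\label{Sigma}
\Sigma(K,y)=\frac{\bar p_-}{\bar p_+}S_{en}+\frac{\gamma-1}{\gamma\bar p_+}
\Big(\partial_y\big([\bar p]W\big)(K,y)+[\bar\rho]B_{en}-[\bar p]j_{en}\Big).
\end{equation}
With $\omega=\bar p_+^{1/\gamma}$ and $\beta=\int_0^1\omega/b_+>0$, we define
\begin{equation}\label{J}
J(K)=\int_0^1\omega\Big(\frac{p_{ex}}{b_+}+d_+\Sigma(K,y)+j_{en}
-\frac{B_{en}}{\bar q_+^{\,2}}\Big)\dif y-\omega(1)\int_0^L\Theta\dif x .
\end{equation}
By Lemma \ref{lem:sup} below, $J\in C^2([0,L])$.

For a domain $D$ and $\Gamma\subset\partial D$, let $r_P=\operatorname{dist}(P,\Gamma)$ and
\begin{align*}
\|f\|_{1,\alpha;D}^{(-\alpha;\Gamma)}={}&\|f\|_{C^\alpha(\overline D)}
+\sup_P r_P^{1-\alpha}|\nabla f(P)|\\
&+\sup_{P\ne P'}\min(r_P,r_{P'})\frac{|\nabla f(P)-\nabla f(P')|}{|P-P'|^\alpha}.
\end{align*}
The size of a solution behind the shock is measured by
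\[
\cN=\|(p_+-\bar p_+,\theta_+)\|_{1,\alpha;\cD_+}^{(-\alpha;\mathrm{corners})}
+\|(q_+-\bar q_+,S_+-\bar S_+)\|_{1,\alpha;\cD_+}^{(-\alpha;\mathrm{walls})}
+\|\varphi_s'\|_{1,\alpha}^{(-\alpha;\mathrm{endpoints})}.
\]
Constants below may depend on the background, $L$, $\alpha$, the data, and the point
$K_0$ or the interval $I$ under consideration. They do not depend on $\sigma$.

\begin{thm}\label{thm:main}
Let $g>0$, $L>0$ and $K_0\in(0,L)$. In each of the following cases there are
$\sigma_0,C>0$ such that the conclusion holds for $0<\sigma\le\sigma_0$.
\begin{enumerate}
\item If $K_0\notin\cR$ and $J(K_0)=0\ne J'(K_0)$, there is a transonic shock solution
with
\[
\cN+\sup|\varphi_s-K_0|\le C\sigma .
\]
\item If $K_0$ is a simple resonance and $J(K_0)=0\ne J'(K_0)$, there is a transonic
shock solution with
\[
\cN\le C\sigma^{2/3},\qquad \sup|\varphi_s-K_0|\le C\sigma^{1/3}.
\]
\item If $K_0=L-n\pi/k_l$ is a simple resonance and $J(K_0)>0$, there are two
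transonic shock solutions with $\cN+\sup|\varphi_s-K_0|\le C\sqrt\sigma$. They satisfy,
uniformly in $\cD_+$ and with one sign for each solution,
\begin{equation}\label{wave}
\begin{gathered}
\theta_+=\pm\kappa\sqrt\sigma\,\cos\big(k_l(x-K_0)\big)\phi_l(y)+O(\sigma),\\
\kappa^2=\frac{2J(K_0)}{(\gamma-1)\int_0^1\omega\overline M_+^{\,2}\phi_l^2\dif y}.
\end{gathered}
\end{equation}
\end{enumerate}
In all cases $\|U_--\overline U_-\|_{C^{2,\alpha}(\overline{\cD_-})}\le C\sigma$.
\end{thm}

For a compact interval $I\subset(0,L)$, let $\Sol_\varepsilon(I)$ be the set of
transonic shock solutions with $\varphi_s(0)\in I$ and
\[
\|U_--\overline U_-\|_{C^1(\overline{\cD_-})}
+\|U_+-\overline U_+\|_{C^\alpha(\overline{\cD_+})}+\|\varphi_s'\|_{C^\alpha}\le\varepsilon .
\]

\begin{thm}\label{thm:count}
Let $g>0$ and $L>0$. Suppose that $I$ contains no multiple resonance and that its
endpoints are not in $\cR$. There are $\varepsilon,\sigma_0>0$ such that the following
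holds for $0<\sigma\le\sigma_0$.
\begin{enumerate}
\item Let $\cR\cap I=\emptyset$. Then $\Sol_\varepsilon(I)$ is nonempty if
$\min_IJ<0<\max_IJ$, and empty if $J$ has no zero in $I$.
\item Let $\cR\cap I\ne\emptyset$. Then $\Sol_\varepsilon(I)$ is nonempty if
$\max_IJ>0$, and empty if $\max_IJ<0$.
\item Suppose that the zeros of $J$ in $I$ are simple and lie outside
$\cR\cup\partial I$. Then $\Sol_\varepsilon(I)$ consists of the solutions in
Theorem \ref{thm:main}\,(1) and (3) with $K_0\in I$, and
\[
\#\Sol_\varepsilon(I)=\#\{K\in I:J(K)=0\}+2\,\#\{K\in\cR\cap I:J(K)>0\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
By Lemma \ref{lem:res}, condition \eqref{short} forces $\cR=\emptyset$, and multiple
resonances are absent for all $g$ outside a discrete set. Adding a constant $t$ to
$p_{ex}$ adds $\beta t$ to $J$. By Sard's theorem, the hypothesis of
Theorem \ref{thm:count}\,(3) then holds for all $t$ outside a compact null set.
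\end{rem}

\begin{rem}
Take a flat nozzle, $U_-^0=\overline U_-$ and $p_{ex}\equiv\pm1$. Then $J\equiv\pm\beta$,
so the linear solvability condition fails everywhere. Lowering the exit pressure
leaves $\Sol_\varepsilon(I)$ empty. Raising it produces exactly $2\,\#(\cR\cap I)$
solutions.
\end{rem}

\begin{rem}\label{rem:compare}
The function $J$ is not identical to the solvability function of \cite{FGXZ}. In the
Lagrangian problem solved there \cite[Definition 3.1]{FGXZ}, the perturbation of the
pressure is measured from the background pressure of the same streamline, whereas in
\eqref{data} it is measured from the background pressure at the same height. If the
streamline with background height $z$ reaches the exit at height $Y$, the two differ
by $\bar p_+(Y)-\bar p_+(z)\approx-g\bar\rho_+(Y-z)$. This term is of first order, and
we keep it. Both theorems also hold for the streamline form
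$p_+=\bar p_+(z)+\sigma p_{ex}(Y)$ of the exit condition. The only change in the
statements and proofs is that the integrating factor $\omega$ in \eqref{L4} becomes
$\exp(-\int_0^zh_+)$, which is the weight $A_+$ of \cite{FGXZ}.
\end{rem}

\section{Reformulation of the problem behind the shock front}
\subsection{Streamline coordinates and the supersonic flow}
We label each streamline by the height $z\in[0,1]$ at which it enters the nozzle.
The entrance data determine
\[
j(z)=(\rho u)(0,z),\qquad B(z)=(\tfrac12q^2+i)(0,z)+gz,\qquad S_-(z)=S(0,z).
\]
Their values for $\sigma=0$ are $\bar j=\bar\rho_\pm\bar q_\pm$, $\bar B$ and $\bar S_-$.
The stream function $\int_0^y\rho u\dif y'$ is continuous across the front by
\eqref{RH}. We define the height $Y(x,z)$ of the streamline $z$ by
\begin{equation}\label{defY}
\int_0^{Y(x,z)}(\rho u)(x,y)\dif y=\int_0^zj(t)\dif t .
\end{equation}
The quantity $\frac12q^2+i+gy$ is constant along streamlines and continuous across
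the front. The entropy depends only on $z$ on each side of the front. Therefore
\begin{equation}\label{state}
u=\frac{j}{\rho Y_z},\qquad v=uY_x,\qquad
\frac{j^2(1+Y_x^2)}{2\rho^2Y_z^2}+i(\rho,S)+gY=B .
\end{equation}
The derivative of the last left side with respect to $\rho$ is $(c^2-q^2)/\rho$. Near
each of $\overline U_\pm$, \eqref{state} thus determines $\rho,p,u,v$ as smooth
functions of $(Y,\nabla Y,S,j,B)$. The vertical momentum equation becomes
\begin{equation}\label{Yeq}
\partial_x(jv)+\partial_zp+g\rho Y_z=0,\qquad Y(x,0)=0,\quad Y(x,1)=\varphi_w(x).
\end{equation}
Conversely, \eqref{state} and \eqref{Yeq} with $S=S(z)$ imply \eqref{Euler}. Indeed,
the transport of $B$ and $S$ gives the momentum equation in the direction of the
velocity, and $u>0$. On the front, written as $x=\psi(z)$, conditions \eqref{RH} are
equivalent to
\begin{equation}\label{RHL}
[Y]=0,\qquad j[u]+[p]\,\frac{\mathrm d}{\mathrm dz}Y_-(\psi(z),z)=0,\qquad
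j[v]-[p]\psi'=0 .
\end{equation}

Let a dot denote a first variation at $\overline U_+$ or $\overline U_-$. From
\eqref{state} and the equation of state,
\[
\frac{\dot\rho}{\bar\rho}+\frac{\dot u}{\bar q}+\dot Y_z=\frac{\dot j}{\bar j},\qquad
\frac{\dot\rho}{\bar\rho}=\frac{\dot p}{\gamma\bar p}-\dot S,\qquad
\bar q\dot u+\frac{\dot p}{\bar\rho}+\bar i\dot S+g\dot Y=\dot B,\qquad
\dot v=\bar q\dot Y_x .
\]
In the notation \eqref{coef} this gives
\begin{align}
\dot p&=b\big(\dot Y_z-h\dot Y-d\dot S+\dot B/\bar q^2-\dot j/\bar j\big),\label{var1}\\
\bar j\dot u+\dot p&=\bar\rho\big(\dot B-g\dot Y-\bar i\dot S\big).\label{var2}
\end{align}
Since $\rho Y_z=j/u$, for $\dot j=\dot B=0$ the variation of the left side of the
equation in \eqref{Yeq} is
\begin{equation}\label{var3}
m\dot Y_{xx}+\cA\dot Y-(\partial_z+h)(bd\dot S)+h\bar\rho\,\bar i\dot S .
\end{equation}

\begin{lem}\label{lem:sup}
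For small $\sigma$ there is a supersonic solution $Y_-$ on $[0,L]\times[0,1]$ with the
given entrance data. The functions
\begin{align*}
N_\sigma&=\big(Y_--z,\ \nabla(Y_--z),\ j-\bar j,\ B-\bar B,\ S_--\bar S_-\big),\\
\dot N&=\big(W,\ \nabla W,\ \bar jj_{en},\ B_{en},\ S_{en}\big)
\end{align*}
satisfy
\begin{equation}\label{Nest}
\|N_\sigma\|_{C^{2,\alpha}}\le C\sigma,\qquad \dot N\in C^{2,\alpha},\qquad
\|N_\sigma-\sigma\dot N\|_{C^{1,\alpha}}\le C\sigma^2 .
\end{equation}
For small $\varepsilon$, the supersonic part of every element of $\Sol_\varepsilon(I)$ is
a restriction of this solution.
\end{lem}

\begin{proof}
Regard $\rho$ and $u$ as functions of $(p,\theta,Y)$ and of $B(z),S_-(z)$. Then
\[
\partial_x\frac{j}{\rho u}=\partial_z\tan\theta,\qquad
j\partial_x(u\tan\theta)+\partial_zp+\frac{gj}{u}=0,\qquad \partial_xY=\tan\theta
\]
is a strictly hyperbolic system for $(p-\bar p_-,\theta,Y-z)$, with $x$ as time. One
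speed is identically zero and the other two are close to
$\pm(\overline M_-^{\,2}-1)^{-1/2}$. The coefficients are $C^{2,\alpha}$ in $z$. The
initial data, the wall values of $\theta$ and the source at the zero state are
$O(\sigma)$ in $C^{2,\alpha}$, and they are compatible to order two. We use, as
\cite{FGXZ} does, the classical theory of such mixed problems by characteristics
\cite{LY}. On any fixed interval $0\le x\le L$ it gives, for small $\sigma$, a solution
which is $O(\sigma)$ in $C^{2,\alpha}$. It also gives uniqueness of $C^1$ solutions in
domains of determinacy. The region $x<\psi(z)$ is such a domain when $|\psi'|$ is
small, which proves the last assertion.

The relation $Y_z=j/(\rho u)$ propagates from $x=0$, so the first bound in
\eqref{Nest} follows. By Taylor's formula and \eqref{var3}, $(Y_--z)/\sigma$ satisfies
\eqref{W} up to errors which are $O(\sigma)$ in $C^{1,\alpha}$ in the equation, and in
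$C^{2,\alpha}$ in the data. Here the variations of $(j,B,S_-)$ at $Y=z$ contribute
$p_{en}'+g\rho_{en}$, because they reproduce the entrance state. The family
$(Y_--z)/\sigma$ is bounded in $C^{3,\alpha}$. By compactness and uniqueness for
\eqref{W}, it converges to $W$, and $W\in C^{3,\alpha}$. The $C^{2,\alpha}$ estimate for
the linear wave equation, applied to $(Y_--z)/\sigma-W$, gives the last bound.
\end{proof}

\subsection{The problem on a fixed domain}
Write $\psi=K+\chi(z)$ with $\chi(0)=0$. We map $\Omega=(0,1)^2$ onto the subsonic
region by
\[
x=X(\xi,z)=K+(L-K)\xi+(1-\xi)\chi(z),\qquad \ell:=X_\xi=L-K-\chi .
\]
Since $Y_-$ is defined in the whole nozzle, we may look for the subsonic flow in the
form
\[
Y=Y_-(X,z)+w(\xi,z),\qquad S=\bar S_+(z)+s(z).
\]
The slip conditions and $[Y]=0$ then say that
\begin{equation}\label{wBC}
w=0\quad\text{on }\{\xi=0\}\cup\{z=0\}\cup\{z=1\}.
\end{equation}
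The subsonic state is given by \eqref{state}, with
\[
Y_x=(\partial_xY_-)(X,z)+\frac{w_\xi}{\ell},\qquad
Y_z=(\partial_zY_-)(X,z)+w_z-\frac{(1-\xi)\chi'w_\xi}{\ell}.
\]
We add a scalar unknown $\mu$, which shifts the exit pressure by a constant, and put
$V=(w,s,\chi,\mu)$. With $\tilde p=p-\bar p_+(z)$, define
$\cF(V,K)=(\cF_1,\dots,\cF_4)$ by
\begin{align*}
\cF_1&=\frac{1}{L-K}\Big(\partial_\xi\big(jv-(1-\xi)\chi'\tilde p\big)
+\partial_z(\ell\tilde p)+\ell g(\rho Y_z-\bar\rho_+)\Big)&&\text{in }\Omega,\\
\cF_2&=j[u]+[p]\big(\partial_zY_-+\chi'\partial_xY_-\big)&&\text{on }\xi=0,\\
\cF_3&=j[v]-[p]\chi'&&\text{on }\xi=0,\\
\cF_4&=p-\bar p_+(Y)-\sigma p_{ex}(Y)+\mu/\beta&&\text{on }\xi=1.
\end{align*}
The equation $\cF_1=0$ is \eqref{Yeq} in the new variables. So the free boundary
problem reads $\cF(V,K)=0$, $\mu=0$.

Let $C^{-1,\alpha}$ be the space of distributions
$\partial_\xi F_1+\partial_zF_2+F_0$ on $\Omega$ with
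$F_0,F_1,F_2\in C^\alpha(\overline\Omega)$, with the quotient norm. Let
\begin{align*}
\cX&=\{V:\ \nabla w\in C^\alpha(\overline\Omega),\ s,\chi'\in C^\alpha([0,1]),\
\mu\in\mathbb R,\ \chi(0)=0,\ \eqref{wBC}\text{ holds}\},\\
\cY&=C^{-1,\alpha}\times C^\alpha([0,1])^3 ,
\end{align*}
with norms $\|\cdot\|$. Let $C_*$ be the space, on $\Omega$ or on $(0,1)$, with the norm
$\|\cdot\|_{1,\alpha}^{(-\alpha;\{z=0,1\})}$. Replacing $C^\alpha$ by $C_*$ everywhere
defines $\cX_*$ and $\cY_*$, with norms $\|\cdot\|_*$.

\begin{lem}\label{lem:equiv}
Let $I\subset(0,L)$ be a compact interval, and let $\varepsilon$ and $\sigma$ be small.
\begin{enumerate}
\item Each element of $\Sol_\varepsilon(I)$ gives a pair $(V,K)$ with $K=\varphi_s(0)$,
$\cF(V,K)=0$, $\mu=0$ and $\|V\|\le C(\varepsilon+\sigma)$.
\item Each pair $(V,K)$ with $K\in I$, $\cF(V,K)=0$, $\mu=0$ and $\|V\|_*$ small gives a
transonic shock solution with $\cN\le C(\|V\|_*+\sigma)$.
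\end{enumerate}
The two constructions are inverse to each other.
\end{lem}

\begin{proof}
(1) By \eqref{defY}, $|Y-z|\le C(\varepsilon+\sigma)$. The identities $Y_x=\tan\theta$
and $Y_z=j/(\rho u)$ give the same bound for $Y-z$ behind the front, first in $C^1$
and then in $C^{1,\alpha}$. The bounds for $s$, for
$\psi'=\varphi_s'Y_z/(1-\varphi_s'Y_x)$ and for $w$ follow. The weak form of
\eqref{Yeq} is invariant under $C^1$ changes of variables, so $\cF_1=0$.

(2) Put $\delta=\|V\|_*+\sigma$. Away from the walls $Y\in C^{2,\alpha}$ and
$S\in C^{1,\alpha}$, so we obtain a solution in the sense of Definition \ref{def:sol}.
The changes of variables are $C^{1,\alpha}$ diffeomorphisms, and they preserve the
weighted norms up to constants. Also $\overline U_+(Y)-\overline U_+(z)=O(\delta)$ in
$C^{1,\alpha}$. This gives the estimate with weights at the walls. It remains to
show that $(\tilde p,Y_x)$ needs weights only at the corners.

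Take a wall point of the subsonic region in the $(x,z)$-plane. Let $4r$ be the
smaller of $1$ and its distance to the corners, and let $B_{2r}^+$ be the half disc
centred at it. Equation \eqref{Yeq} has the form
\[
\operatorname{div}\mathbf a(z,Y,\nabla Y)+a_0(z,Y,\nabla Y)=0 .
\]
The functions $\mathbf a,a_0$ are smooth in $(Y,\nabla Y)$, are $C^\alpha$ in $z$, and do
not depend on $x$. The matrix $\partial\mathbf a/\partial(\nabla Y)$ is close to
$\operatorname{diag}(m_+,b_+)$. Hence the difference quotients of $Y$ in $x$ solve linear
uniformly elliptic equations in divergence form, with coefficients bounded in
$C^\alpha$. Their wall values are functions of $x$ which are $O(\sigma)$ in
$C^{2,\alpha}$. After these are subtracted, the quotients vanish on the wall and are
$O(\delta r^\alpha)$ on $B_{2r}^+$. The boundary $C^{1,\alpha}$ estimate
\cite[Corollary 8.36]{GT}, after scaling, gives
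\[
r^{1-\alpha}\sup_{B_r^+}|\nabla Y_x|+r[\nabla Y_x]_{\alpha;B_r^+}\le C\delta .
\]
By the chain rule $\tilde p_x$ and $v_x$ obey the same bound. So does
$\tilde p_z=-jv_x-g(\rho Y_z-\bar\rho_+)$. Outside the half discs $B_{r/2}^+$, the
distances to the walls and to the corners are comparable.
\end{proof}

\begin{lem}\label{lem:exp}
Let $K$ range over a compact subinterval of $(0,L)$, and let $\|V\|$ and $\sigma$ be
small. Then $\cF$ is a $C^1$ map of $(V,K)$ into $\cY$, and
\begin{equation}\label{exp}
\cF(V,K)=\cL_KV+\cQ_K(V,V)+\sigma\cG(K)+\cE(V,K).
\end{equation}
The bounded linear map $\cL_K$, the bounded symmetric bilinear map $\cQ_K$ and the
element $\cG(K)\in\cY$ are independent of $\sigma$ and are $C^1$ in $K$. Moreover,
\begin{equation}\label{rem}
\|\cE\|+\|\partial_K\cE\|\le C(\|V\|^3+\sigma\|V\|+\sigma^2),\qquad
\|\partial_V\cE\|\le C(\|V\|^2+\sigma).
\end{equation}
If $\|V\|_*$ is small, then
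\begin{equation}\label{strong}
\|\cF(V,K)-\cL_KV\|_*\le C(\|V\|_*^2+\sigma).
\end{equation}
\end{lem}

\begin{proof}
We use two consequences of Taylor's formula with integral remainder. If
$f\in C^{k+2}$, the map $Z\mapsto f\circ Z$ is $C^{k,1}$ from bounded subsets of
$C^\alpha$ to $C^\alpha$. If $f\in C^{k+1,\alpha}$, it is $C^{k,1}$ from bounded subsets
of $C^1$ to $C^\alpha$, with bounds $C\|f\|_{C^{k+1,\alpha}}$.

Put $D=N_\sigma(X,z)\in C^\alpha(\overline\Omega)$. Then
\[
\cF=\cH(V,K,D)-\sigma\big(0,0,0,p_{ex}(Y)\big),
\]
where $\cH$ does not depend on $\sigma$, and $\cH(0,K,0)=0$ by \eqref{bgprop}. The map
$\cH$ is built from bounded linear operations, compositions with smooth functions,
and the composition with $\bar p_+\in C^4$. So $\cH$ and $\partial_K\cH$ are $C^{2,1}$
near $V=0$, $D=0$. Let $\cL_KV+\cQ_K(V,V)$ be the second order Taylor polynomial of
$\cH(\cdot,K,0)$.

By the second fact, $D$ is a $C^1$ function of $(V,K)$. Let $X_0=K+(L-K)\xi$ and
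$\dot D(K)=\dot N(X_0,z)$. Then
\[
\widetilde D:=D-\sigma\dot D=(N_\sigma-\sigma\dot N)(X,z)
+\sigma\big(\dot N(X,z)-\dot N(X_0,z)\big).
\]
Apply the second fact with $k=0$ to the first term and with $k=1$ to the other. By
\eqref{Nest},
\[
\|\widetilde D\|_{C^\alpha}+\|\partial_K\widetilde D\|_{C^\alpha}\le C(\sigma^2+\sigma\|V\|),
\qquad \|\partial_V\widetilde D\|\le C\sigma .
\]
On $\xi=1$ we have $Y=Y_-(L,z)+w$. So $p_{ex}(Y)$ is independent of $K$, is $C^1$ in
$V$, and equals $p_{ex}(z)+O(\|V\|+\sigma)$. Taylor's formula for $\cH$ and
$\partial_K\cH$ now gives \eqref{exp} and \eqref{rem}, with
\[
\cG(K)=\partial_D\cH(0,K,0)\dot D(K)-\big(0,0,0,p_{ex}(z)\big).
\]
Finally, $C_*$ is an algebra, composition with a $C^2$ function maps bounded subsets
of $C_*$ to bounded subsets, and $D=O(\sigma)$ in $C^{1,\alpha}\subset C_*$. Thus
\eqref{strong} follows from Taylor's formula as well.
\end{proof}

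\section{Linearized problem in the subsonic domain}
Let $T_K=(L-K)^{-2}m_+\partial_\xi^2+\cA_+$. When $\sigma=0$, the upstream state on a
given streamline does not depend on $\chi$. From \eqref{var1}--\eqref{var3} and
\eqref{wBC}, the equation $\cL_KV=f=(f_1,\dots,f_4)$ is
\begin{align}
T_Kw-(\partial_z+h_+)(b_+d_+s)+h_+\bar\rho_+\bar i_+s&=f_1&&\text{in }\Omega,\label{L1}\\
-\bar\rho_+\bar i_+s&=f_2&&\text{on }\xi=0,\label{L2}\\
(L-K)^{-1}m_+w_\xi-[\bar p]\chi'&=f_3&&\text{on }\xi=0,\label{L3}\\
b_+\big(\omega^{-1}\partial_z(\omega w)-d_+s\big)+\mu/\beta&=f_4&&\text{on }\xi=1.\label{L4}
\end{align}
In \eqref{L4}, the term $-\bar p_+(Y)$ has contributed $g\bar\rho_+w$, and we have used
$h_+-g\bar\rho_+/b_+=g\bar c_+^{-2}=-\omega'/\omega$.

Let $C_0^{1,\alpha}$ be the space of functions in $C^{1,\alpha}(\overline\Omega)$ that
vanish on $\partial\Omega$.

\begin{lem}\label{lem:Fred}
The operator $T_K:C_0^{1,\alpha}\to C^{-1,\alpha}$ is Fredholm of index zero. Its
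kernel is spanned by the functions $\sin(n\pi\xi)\phi_l(z)$ with $K=L-n\pi/k_l$.
\end{lem}

\begin{proof}
The operator $T_K$ differs from
$T^0=(L-K)^{-2}\partial_\xi(m_+\partial_\xi)+\partial_z(b_+\partial_z)$ by a
multiplication operator, which is compact. We show that $T^0$ is bijective. By the
Lax--Milgram theorem, $T^0w=\partial_\xi F_1+\partial_zF_2+F_0$ has a unique solution
in $H_0^1(\Omega)$, and only its regularity needs proof.

Extend $F_1(\cdot,0)$ and $F_1(\cdot,1)$ to $C^\alpha(\mathbb R)$. Take a smooth
$\zeta(z)$ equal to $1$ near $z=0$ and to $0$ near $z=1$, and put
\[
\eta=\zeta(z)\int_\xi^{\xi+z}F_1(t,0)\dif t
+(1-\zeta(z))\int_\xi^{\xi+z-1}F_1(t,1)\dif t .
\]
Then $\eta\in C^{1,\alpha}(\overline\Omega)$, and $\eta_z=F_1$ on $z=0,1$. Replacing
$(F_1,F_2)$ by $(F_1-\eta_z,F_2+\eta_\xi)$, we may assume that $F_1=0$ on $z=0,1$.

Now extend $w,F_1,F_0$ oddly and $F_2,m_+,b_+$ evenly across these two lines. The
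extended $w$ is a weak solution in $(0,1)\times(-1,2)$ and vanishes on $\xi=0,1$. The
coefficients and $F_1,F_2$ are $C^\alpha$, and $F_0$ is bounded. A weak solution of such
an equation is $C^{1,\alpha}$ up to any flat part of the boundary on which it vanishes
\cite[Corollary 8.36]{GT}. Hence $w\in C_0^{1,\alpha}$.

If $T_Kw=0$, the coefficient $w_n(z)$ of $\sin(n\pi\xi)$ in $w$ vanishes at $z=0,1$
and satisfies $\cA_+w_n=n^2\pi^2(L-K)^{-2}m_+w_n$. This identifies the kernel.
\end{proof}

We call $I_0=[K_0-\tau,K_0+\tau]\subset(0,L)$ a \emph{resonant interval} if
$K_0=L-n\pi/k_l$ is a simple resonance and $I_0\cap\cR=\{K_0\}$. For such an interval
put
\[
\Phi=\sin(n\pi\xi)\phi_l(z),\qquad
\langle w\rangle=\frac{\int_\Omega m_+w\Phi}{\int_\Omega m_+\Phi^2},\qquad
\Lambda(K)=k_l^2-\frac{n^2\pi^2}{(L-K)^2}.
\]
Then $T_K\Phi=\Lambda(K)m_+\Phi$ for every $K$, and
\begin{equation}\label{Lambda}
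\Lambda(K_0)=0,\qquad \Lambda'<0 .
\end{equation}
Let $\mathbf e=(m_+\Phi,0,0,0)$ and
\[
\widehat\cL_K(V,\nu)=\big(\cL_KV-\nu\mathbf e,\ \langle w\rangle\big),\qquad \nu\in\mathbb R .
\]

\begin{thm}\label{thm:lin}
\begin{enumerate}
\item For $K\in(0,L)\setminus\cR$, the operator $\cL_K$ is an isomorphism
$\cX\to\cY$ and $\cX_*\to\cY_*$.
\item For $K$ in a resonant interval, $\widehat\cL_K$ is an isomorphism
$\cX\times\mathbb R\to\cY\times\mathbb R$ and
$\cX_*\times\mathbb R\to\cY_*\times\mathbb R$.
\end{enumerate}
The inverses are bounded uniformly on compact sets of such $K$. If
$\cL_KV-\nu\mathbf e=f$ or $\cL_KV=f$, then
\begin{equation}\label{M}
\mu=\cM(f):=\int_0^1\omega\Big(\frac{f_4}{b_+}-\frac{d_+f_2}{\bar\rho_+\bar i_+}\Big)\dif z .
\end{equation}
\end{thm}

\begin{proof}
We solve for the unknowns in turn.

\emph{Step 1: the entropy and the exit.} Equation \eqref{L2} determines $s$. Then
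\eqref{L4} is the ordinary differential equation
\[
\partial_z(\omega w)(1,z)=\omega\Big(d_+s+\frac{f_4-\mu/\beta}{b_+}\Big),\qquad
w(1,0)=w(1,1)=0 .
\]
It is solvable exactly when \eqref{M} holds, and it then determines
$w(1,\cdot)\in C^{1,\alpha}([0,1])$.

\emph{Step 2: the interior and the front.} After $\xi w(1,z)$ is subtracted from $w$,
\eqref{L1} becomes an equation for $T_K$ on $C_0^{1,\alpha}$. In case (1) it is uniquely
solvable by Lemma \ref{lem:Fred}. In case (2), the map
$(w,\nu)\mapsto(T_Kw-\nu m_+\Phi,\langle w\rangle)$ has index zero. If $(w,\nu)$ is in
its kernel, testing with $\Phi$ gives $\nu=\Lambda(K)\langle w\rangle=0$. Then
$w\in\ker T_K\subset\mathbb R\Phi$, and $\langle w\rangle=0$ gives $w=0$. So this map is
bijective. Finally \eqref{L3} and $\chi(0)=0$ determine $\chi$.

\emph{Step 3: weighted regularity.} Let $f\in\cY_*$. Step 1 gives $s\in C_*$ and
$w_z(1,\cdot)\in C_*$. Let $P\in\overline\Omega$ have distance $2r>0$ from $\{z=0,1\}$.
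On $B_r(P)\cap\Omega$, let $\tilde w$ be $w$ minus its first order Taylor polynomial at
$P$. With constants independent of $P$, we have $|\tilde w|\le Cr^{1+\alpha}$ and
\[
r^{1-\alpha}\sup|T_K\tilde w|+r[T_K\tilde w]_\alpha\le C .
\]
The values of $\tilde w$ on $\xi=0,1$ are $O(r^{1+\alpha})$ in the scaled $C^{2,\alpha}$
norm. The interior and boundary Schauder theory \cite[Chapter 6]{GT} gives
$r^{1-\alpha}\sup|\nabla^2w|+r[\nabla^2w]_\alpha\le C$ on $B_{r/2}(P)\cap\Omega$. Thus
$\nabla w\in C_*$, and $\chi'\in C_*$ by \eqref{L3}.

The operators are therefore bijective in both scales. They depend continuously on
$K$, so the bounds follow from the open mapping theorem and compactness.
\end{proof}

\section{Nonlinear free boundary problem}
\subsection{Leading terms of the solvability condition}
On a resonant interval put
\[
\vartheta=\frac{n\pi}{L-K}\,\phi_l,\qquad
\chi_1(z)=\int_0^z\frac{m_+\vartheta}{[\bar p]},\qquad V_1(K)=(\Phi,0,\chi_1,0).
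\]
By \eqref{L1}--\eqref{L4},
\begin{equation}\label{V1}
\widehat\cL_K\big(V_1(K),\Lambda(K)\big)=(0,1).
\end{equation}

\begin{lem}\label{lem:coef}
For all $K\in(0,L)$ we have $\cM(\cG(K))=-J(K)$. On a resonant interval,
\begin{equation}\label{E}
E(K):=\cM\big(\cQ_K(V_1,V_1)\big)
=\frac{\gamma-1}{2}\int_0^1\omega\overline M_+^{\,2}\vartheta^2\dif z>0 .
\end{equation}
\end{lem}

\begin{proof}
The term $\cG(K)$ is the variation of $\cF$ at $V=0$ with $\dot Y_\pm=W$,
$\dot j=\bar jj_{en}$, $\dot B=B_{en}$, $\dot S_-=S_{en}$ and $\dot S_+=0$. We use
\eqref{var1}, \eqref{var2} and the identities $\bar j[\bar q]=-[\bar p]$,
$[\bar p]'=-g[\bar\rho]$ and $\bar\rho\,\bar i=\gamma\bar p/(\gamma-1)$. They give
\begin{align*}
\cG_2&=\Big([\bar\rho](B_{en}-gW)+\bar\rho_-\bar i_-S_{en}+[\bar p](W_z-j_{en})\Big)\Big|_{x=K}
=\bar\rho_+\bar i_+\Sigma(K,z),\\
\cG_4&=b_+\Big(\omega^{-1}\partial_z(\omega W)(L,z)+\frac{B_{en}}{\bar q_+^{\,2}}-j_{en}\Big)-p_{ex}.
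\end{align*}
Inserting these in \eqref{M} and using the wall values of $W$, we obtain $-J(K)$.

Next let $\sigma=0$ and $V=aV_1$. Then $\cQ_K(V_1,V_1)$ is the coefficient of $a^2$ in
$\cF$. On both sides $\xi=0$ and $\xi=1$ we have
\[
Y=z,\qquad S=\bar S_+,\qquad Y_x^2=a^2\vartheta^2+O(a^3).
\]
Moreover $Y_z=1+O(a^2)$ on $\xi=0$, and $Y_z=1$ on $\xi=1$. In \eqref{state}, the slope
$Y_x$ affects $\rho$, $p$ and $u$ only through the term $\frac12u^2Y_x^2$ in Bernoulli's
law. At order $a^2$ it therefore acts as the variation
$\dot B=-\frac12\bar q_+^{\,2}\vartheta^2$ of the downstream state. Since now
$\cF_2=\bar j(u-\bar q_+)+p-\bar p_+$ and $\cF_4=p-\bar p_+$, formulas \eqref{var2} and
\eqref{var1} show that the second and fourth components of $\cQ_K(V_1,V_1)$ are
\[
-\tfrac12m_+\vartheta^2\qquad\text{and}\qquad-\tfrac12b_+\vartheta^2 .
\]
Hence
\[
E(K)=\frac12\int_0^1\omega\Big(\frac{d_+\bar q_+^{\,2}}{\bar i_+}-1\Big)\vartheta^2\dif z .
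\]
The bracket equals $\bar q_+^{\,2}/\bar i_+=(\gamma-1)\overline M_+^{\,2}$.
\end{proof}

\subsection{Nonlinear iteration}
\begin{lem}\label{lem:iter}
\begin{enumerate}
\item Let $I'\subset(0,L)\setminus\cR$ be a finite union of compact intervals. There is
$\delta>0$ such that, for small $\sigma$ and $K\in I'$, the equation $\cF(V,K)=0$ has
exactly one solution $V^\circ(K)$ with $\|V\|\le\delta$. It satisfies
$\|V^\circ\|_*\le C\sigma$, and its last component satisfies
\begin{equation}\label{mu0}
\|\mu^\circ-\sigma J\|_{C^1(I')}\le C\sigma^2 .
\end{equation}
\item Let $I_0$ be a resonant interval. There are $\delta,a_*>0$ such that, for small
$\sigma$ and $(K,a)\in\Pi=I_0\times[-a_*,a_*]$, the system
\begin{equation}\label{ext}
\cF(V,K)=\nu\mathbf e,\qquad\langle w\rangle=a
\end{equation}
has exactly one solution $(V,\nu)$ with $\|V\|\le\delta$. It is $C^1$ in $(K,a)$, and
\begin{equation}\label{Vest}
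\|V\|_*\le C(|a|+\sigma),\qquad\|V-aV_1(K)\|\le C(a^2+\sigma).
\end{equation}
Moreover,
\begin{equation}\label{red}
\mu=\sigma J(K)-E(K)a^2+\tilde\mu,\qquad \nu=\Lambda(K)a+\tilde\nu,
\end{equation}
where
\begin{align}
|\tilde\mu|+|\partial_K\tilde\mu|&\le C(|a|^3+\sigma|a|+\sigma^2),
&|\partial_a\tilde\mu|&\le C(a^2+\sigma),\label{mut}\\
|\tilde\nu|+|\partial_K\tilde\nu|&\le C(a^2+\sigma),
&|\partial_a\tilde\nu|&\le C(|a|+\sigma).\label{nut}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
We prove (2) first. By \eqref{V1}, system \eqref{ext} is equivalent to
\begin{equation}\label{fix}
(V,\nu)=a\big(V_1(K),\Lambda(K)\big)
-\widehat\cL_K^{-1}\big(\cQ_K(V,V)+\sigma\cG(K)+\cE(V,K),\,0\big).
\end{equation}
Let $\mathcal T(V)$ be the first component of the right side. For $\|V\|\le\delta$,
Lemma \ref{lem:exp} and Theorem \ref{thm:lin} give
\[
\|\mathcal T(V)\|\le C(|a|+\sigma+\|V\|^2),\qquad
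\|\partial_V\mathcal T\|\le C(\|V\|+\sigma).
\]
Choose $\delta$ small, and then $a_*$ and $\sigma$ small. Then $\mathcal T$ maps the ball
$\|V\|\le\delta$ into itself with Lipschitz constant at most $\frac12$. It has a unique
fixed point, and \eqref{fix} determines $\nu$.

By \eqref{strong} we also have $\|\mathcal T(V)\|_*\le C_1(|a|+\sigma+\|V\|_*^2)$. For
small $a_*$ and $\sigma$, the iterates starting from $0$ thus remain in the ball
$\|V\|_*\le2C_1(|a|+\sigma)$. By the Arzel\`a--Ascoli theorem this ball is closed in
$\cX$. This proves the first bound in \eqref{Vest}.

The solution is $C^1$ in $(K,a)$ by the implicit function theorem. Differentiating
\eqref{fix} gives $\|\partial_aV\|\le C$ and $\|\partial_KV\|\le C(|a|+\sigma)$. Put
$Z=V-aV_1$. The pair $(Z,\tilde\nu)$ is the last term of \eqref{fix}, with its sign.
By \eqref{rem} we obtain \eqref{nut} and
\[
\|Z\|+\|\partial_KZ\|\le C(a^2+\sigma),\qquad\|\partial_aZ\|\le C(|a|+\sigma).
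\]
By \eqref{M}, $\mu=-\cM(\cQ_K(V,V)+\sigma\cG+\cE)$. Lemma \ref{lem:coef} then gives
\eqref{red} with
\[
\tilde\mu=-\cM\big(2a\cQ_K(V_1,Z)+\cQ_K(Z,Z)+\cE(V,K)\big).
\]
The bounds on $Z$ and \eqref{rem} imply \eqref{mut}.

For (1), repeat the argument with $\cL_K$ in place of $\widehat\cL_K$, omitting $\nu$
and setting $a=0$.
\end{proof}

\subsection{Determination of the shock position}
We now solve $\mu=\nu=0$ on the rectangle $\Pi$. The endpoints of $I_0$ are not
resonant, so $\mu^\circ$ is defined at them.

\begin{lem}\label{lem:zeros}
Let $I_0$ be a resonant interval. Fix $a_*$ sufficiently small, and then let $\sigma$ be
small. Every zero of $(\mu,\nu)$ in $\Pi$ satisfies $a^2\le C\sigma$. Furthermore:
\begin{enumerate}
\item If $J<0$ on $I_0$, there is no zero.
\item If $J>0$ on $I_0$, there are exactly two zeros. They satisfy
\begin{equation}\label{two}
K=K_0+O(\sqrt\sigma),\qquad a=\pm\sqrt{\sigma J(K_0)/E(K_0)}+O(\sigma).
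\end{equation}
\item If $\mu^\circ>0$ at one or both endpoints of $I_0$, there is at least one zero.
\item If $J(K_0)=0$ and $J'\ne0$ on $I_0$, every zero satisfies $|a|\le C\sigma^{2/3}$
and $|K-K_0|\le C\sigma^{1/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $E>0$ on $I_0$, estimate \eqref{mut} shows that, for small $a_*$,
\begin{equation}\label{key}
\big|\mu-\sigma J(K)+E(K)a^2\big|\le\tfrac12E(K)a^2+C\sigma^2\qquad\text{on }\Pi .
\end{equation}
This gives $a^2\le C\sigma$ wherever $\mu=0$, and it proves (1). It also shows that
$\mu<0$ on $|a|=a_*$ for small $\sigma$.

(2) Here $\mu(K,0)>0$. At a zero of $\mu$ we have $C^{-1}\sigma\le a^2\le C\sigma$ by
\eqref{key}, so $\partial_a\mu=-2Ea+O(\sigma)$ has the sign of $-a$. Hence for each
$K\in I_0$ the function $\mu(K,\cdot)$ has exactly one positive zero $a_+(K)$ and exactly
one negative zero $a_-(K)$. These are $C^1$ in $K$. By \eqref{mut},
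\[
a_\pm(K)=\pm\sqrt{\sigma J(K)/E(K)}+O(\sigma),\qquad
a_\pm'=-\partial_K\mu/\partial_a\mu=O(\sqrt\sigma).
\]
By \eqref{nut}, the function $\tilde\nu(K,a_\pm(K))$ is $O(\sigma)$ in $C^1(I_0)$.
Consequently
\[
\frac{\nu(K,a_\pm(K))}{a_\pm(K)}=\Lambda(K)+O(\sqrt\sigma)\qquad\text{in }C^1(I_0).
\]
By \eqref{Lambda}, each of these two functions has exactly one zero, and it lies within
$C\sqrt\sigma$ of $K_0$. This gives \eqref{two}.

(3) Suppose that $(\mu,\nu)$ has no zero in $\Pi$. Then its winding number along
$\partial\Pi$ is zero. We compute this number by counting the crossings of the half line
$\{\mu>0,\ \nu=0\}$. There are none on the sides $|a|=a_*$, where $\mu<0$.

By \eqref{nut}, $\partial_a\nu=\Lambda(K)+O(a_*+\sigma)$. For small $a_*$ and $\sigma$ this
is positive on the side $K=K_0-\tau$ and negative on the side $K=K_0+\tau$. On each of
these sides $V^\circ(K)$ solves \eqref{ext} with $\nu=0$ and
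$a=\langle w^\circ\rangle=O(\sigma)$. So $\nu$ vanishes exactly once on each side, and
$\mu=\mu^\circ(K)$ at that point. When $\partial\Pi$ is traversed counterclockwise, $a$
decreases on the first side and increases on the second. Thus $\nu$ decreases on both,
and all crossings have the same direction. By hypothesis there is at least one. The
winding number is then $-1$ or $-2$, a contradiction.

(4) Put $t=|K-K_0|$, so that $C^{-1}t\le|J(K)|\le Ct$. At a zero, \eqref{key} gives
\[
a^2\le C\sigma(t+\sigma),\qquad \sigma t\le C(a^2+\sigma^2).
\]
The equation $\nu=0$ gives $t|a|\le C(a^2+\sigma)\le C\sigma$. Therefore
$|a|^3\le C\sigma(t|a|+\sigma|a|)\le C\sigma^2$, and then $t\le C\sigma^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1), \eqref{mu0} shows that $\mu^\circ$ has a zero $K=K_0+O(\sigma)$, and
$\|V^\circ(K)\|_*\le C\sigma$.

In case (2), choose a resonant interval on which $J'\ne0$. Then $J>0$ at one of its
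endpoints, and so $\mu^\circ>0$ there. Parts (3) and (4) of Lemma \ref{lem:zeros} give a
zero of $(\mu,\nu)$ with $|K-K_0|\le C\sigma^{1/3}$. By \eqref{Vest},
$\|V\|_*\le C\sigma^{2/3}$.

In case (3), choose a resonant interval on which $J>0$, and use
Lemma \ref{lem:zeros}\,(2).

In each case Lemma \ref{lem:equiv}\,(2) gives transonic shock solutions with the stated
bounds, and Lemma \ref{lem:sup} gives the bound for $U_-$. It remains to prove
\eqref{wave}. By \eqref{Vest} and \eqref{two},
\[
\tan\theta_+=\partial_xY_-+w_\xi/\ell=ak_l\cos(n\pi\xi)\phi_l(z)+O(\sigma).
\]
Here $n\pi\xi=k_l(x-K_0)+O(\sqrt\sigma)$ and $z=y+O(\sqrt\sigma)$, and $\phi_l$ is
continued past $y=1$ by its differential equation. Finally
$k_l^2J(K_0)/E(K_0)=\kappa^2$ by \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Surround the points of $\cR\cap I$ by disjoint resonant intervals in the interior of $I$.
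Take them so short that $J$ has no zero on any of them whose centre is not a zero of $J$.
If $\max_IJ>0$, take them also so short that they miss some point $K_1\in I$ with
$J(K_1)>0$. Let $I'$ be the closure of the rest of $I$. Fix the constants $\delta$ and
$a_*$ of Lemmas \ref{lem:iter} and \ref{lem:zeros} for $I'$ and for these finitely many
intervals. Then choose $\varepsilon$ small, and finally $\sigma_0$ small.

By Lemma \ref{lem:equiv}\,(1), an element of $\Sol_\varepsilon(I)$ has $\|V\|\le\delta$, and
it has $|\langle w\rangle|\le a_*$ if $K$ lies in a resonant interval. By the uniqueness in
Lemma \ref{lem:iter}, it is determined by a zero of $\mu^\circ$ in $I'$, or by a zero of
$(\mu,\nu)$ in one of the rectangles $\Pi$. Conversely, every such zero has
$\|V\|_*\le C\sqrt\sigma$, and so it gives an element of $\Sol_\varepsilon(I)$.

(1) Here $I'=I$. The claim follows from \eqref{mu0} and the intermediate value theorem.

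(2) If $\max_IJ<0$, there are no zeros, by \eqref{mu0} and Lemma \ref{lem:zeros}\,(1). Let
$\max_IJ>0$, so that $\mu^\circ(K_1)>0$. The component of $I'$ containing $K_1$ shares an
endpoint with a resonant interval. Either $\mu^\circ$ vanishes somewhere on this component,
or it is positive at that endpoint and Lemma \ref{lem:zeros}\,(3) applies. In both cases
there is a solution.

(3) The zeros of $J$ in $I$ are now finite in number, simple, and interior to $I'$. By
\eqref{mu0}, $\mu^\circ$ has exactly one zero near each of them and no other zero in $I'$.
By parts (1) and (2) of Lemma \ref{lem:zeros}, the resonant interval with centre $K_0$
contributes no solution if $J(K_0)<0$ and exactly two if $J(K_0)>0$. These solutions are
distinct, because they differ in $K$ or in the sign of $a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CCF} G.-Q. Chen, J. Chen and M. Feldman, Transonic shocks and free boundary
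problems for the full Euler equations in infinite nozzles, \emph{J. Math. Pures Appl.}
88 (2007), 191--218.

\bibitem{CF} G.-Q. Chen and M. Feldman, Multidimensional transonic shocks and free
boundary problems for nonlinear equations of mixed type, \emph{J. Amer. Math. Soc.}
16 (2003), 461--494.

\bibitem{Chen} S. Chen, Transonic shocks in 3-D compressible flow passing a duct with a
general section for Euler systems, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5265--5289.

\bibitem{CY} S. Chen and H. Yuan, Transonic shocks in compressible flow passing a duct
for three-dimensional Euler systems, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 523--556.

\bibitem{CR} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves},
Interscience, New York, 1948.

\bibitem{CRab} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues,
\emph{J. Funct. Anal.} 8 (1971), 321--340.

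\bibitem{FG} B. Fang and X. Gao, On admissible positions of transonic shocks for steady
isothermal Euler flows in a horizontal flat nozzle under vertical gravity,
arXiv:2112.02558.

\bibitem{FGX} B. Fang, X. Gao and W. Xiang, Uniqueness of transonic shock solutions for
two-dimensional steady compressible Euler flows in an expanding nozzle, arXiv:2502.06199.

\bibitem{FGXZswirl} B. Fang, X. Gao, W. Xiang and Q. Zhao, Transonic shock solutions for
steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite
cylindrical nozzle, arXiv:2407.09917.

\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang and Q. Zhao, Transonic shocks for 2-D steady
Euler flows with large gravity in a nozzle for polytropic gases, arXiv:2502.12746
(all references are to the version of February 2025).

\bibitem{FX} B. Fang and Z. Xin, On admissible locations of transonic shock fronts for
steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure,
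\emph{Comm. Pure Appl. Math.} 74 (2021), 1493--1544.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{LXY} J. Li, Z. Xin and H. Yin, Transonic shocks for the full compressible Euler
system in a general two-dimensional de Laval nozzle, \emph{Arch. Ration. Mech. Anal.}
207 (2013), 533--581.

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear
Hyperbolic Systems}, Duke University Mathematics Series V, Durham, 1985.

\bibitem{Long} R. R. Long, Some aspects of the flow of stratified fluids. I. A
theoretical investigation, \emph{Tellus} 5 (1953), 42--58.

\bibitem{WY1} S. Weng and W. Yang, Structural stability of transonic shock flows with an
external force, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2024.

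\bibitem{WY2} S. Weng and W. Yang, Stability of steady transonic shocks with constant
states in 3D rectangular nozzles under small external forces, arXiv:2610.07586.

\bibitem{Zhang} Z. Zhang, Transonic shocks for steady Euler flows with rotating effect in
two-dimensional almost flat nozzles, arXiv:2604.17223.
\end{thebibliography}
\end{document}
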